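# Short proofs of the Kimoto–Wakayama theorems on Apéry-like numbers for the non-commutative harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimoto and Wakayama attached Apéry-like numbers $J_k(n)$ to the spectral zeta values of the non-commutative harmonic oscillator. They expressed the generating function $w_4$ through an automorphic integral and through differential Eisenstein series. We give a short proof of this theorem from the definition of $J_k(n)$, using only calculus and classical identities, and we correct a constant in its statement. We also give short proofs of their recurrence for $J_k(n)$ and their formula for $\zeta_Q(k)$, for all $k\ge2$.

## 1. Introduction

### 1.1 Statements

For $k\ge2$ and $n\ge0$, the Apéry-like numbers of [KW] are

$$
J_k(n)=\sum_{r=1}^{k-1}\int_{[0,1]^k}\frac{(1-u_1^4\cdots u_r^4)^n(1-u_{r+1}^4\cdots u_k^4)^n}{(1-u_1^2\cdots u_k^2)^{2n+1}}\,2^k\,du. \tag{1}
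$$

One also sets $J_0(n)=0$ and $J_1(n)=2^nn!/(2n+1)!!=\int_0^1(1-r^2)^n\,dr$. Put $w_k(z)=\sum_{n\ge0}J_k(n)z^n$.

Throughout, $\operatorname{Im}\tau>0$ and $q=e^{\pi i\tau}$; the $q$ of [KW] is our $q^2$. The theta constants are

$$
\theta_2=\sum_{n\in\mathbb Z}q^{(n+1/2)^2},\qquad \theta_3=\sum_{n\in\mathbb Z}q^{n^2},\qquad \theta_4=\sum_{n\in\mathbb Z}(-1)^nq^{n^2}.
$$

For $\operatorname{Re}s>2$, let $G(s,\tau)=\sum_{(m,n)\ne(0,0)}(m\tau+n)^{-s}$, with arguments in $[-\pi,\pi)$. Let $G^{1,1}(s,\tau)$ be the subsum in which $m$ and $n$ are both odd. The *differential Eisenstein series* $\mathrm{dG}_{-2l}$ and $\mathrm{dG}^{1,1}_{-2l}$ are the $s$-derivatives at $s=-2l$ of their analytic continuations. From now on, sums marked "odd" run over positive odd integers.

The main theorem is the following.

**Theorem 1.** *Let*

$$
\Phi(\tau)=128\sum_{m\text{ odd}}\frac1{m^3}\,\frac{q^m}{1+q^m}.
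$$

**(a)** *We have $\Phi'''=(2\pi i)^3\theta_2^4\theta_4^4$. For $z=-\theta_2^4/\theta_4^4$,*

$$
w_2(z)=\frac{\pi^2}2\,\frac{\theta_4^4}{\theta_3^2},\qquad
w_4(z)=w_2(z)\Big(\pi^2+\frac{i}{8\pi}\Phi'(\tau)\Big).
$$

**(b)** *The function $\Phi$ is an automorphic integral of weight $-2$ for the group $\mathfrak G(2)$ generated by $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$. Explicitly,*

$$
\Phi(\tau+2)=\Phi(\tau),\qquad \tau^2\Phi(-1/\tau)-\Phi(\tau)=56\zeta(3)(\tau^2-1)-4\pi^3i\tau .
$$

**(c)** *We have $\Phi=56\zeta(3)+16\pi^2\big(7\,\mathrm{dG}_{-2}+2\,\mathrm{dG}^{1,1}_{-2}\big)$. Consequently,*

$$
w_4(z)=\frac{\pi^4}2\,\frac{\theta_4^4}{\theta_3^2}\Big[1+\frac{2i}{\pi}\,\frac d{d\tau}\big(7\,\mathrm{dG}_{-2}+2\,\mathrm{dG}^{1,1}_{-2}\big)\Big].
$$

The formulas for $w_2$ and $w_4$ hold for large $\operatorname{Im}\tau$, and continue these functions to the whole upper half-plane. By (a), $\Phi$ is the threefold integral of the weight $4$ modular form $\theta_2^4\theta_4^4$ that is denoted $\mathbf G_1$ in [KW]. In [KW, §6.4], the constant $2i/\pi$ is printed as $1/(\pi i)$. Remark 1 explains the correction.

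The next theorem is the main input to Theorem 1.

**Theorem 2.** *For every $k\ge2$,*

$$
z(1-z)^2w_k''+(1-z)(1-3z)w_k'+\big(z-\tfrac34\big)w_k=w_{k-2}.
$$

*In particular, for $n\ge2$,*

$$
4n^2J_k(n)-(8n^2-8n+3)J_k(n-1)+4(n-1)^2J_k(n-2)=4J_{k-2}(n-1).
$$

The last theorem connects these numbers with the oscillator. Let $\alpha,\beta>0$ with $\alpha\beta>1$, and put $\kappa=(\alpha\beta-1)^{-1/2}$. The non-commutative harmonic oscillator is the closure in $L^2(\mathbb R;\mathbb C^2)$ of the operator $Q=AH+BE$ on Schwartz functions, where

$$
A=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\quad B=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad H=\tfrac12(-\partial_x^2+x^2),\quad E=x\partial_x+\tfrac12 .
$$

Its spectral zeta values are $\zeta_Q(k)=\operatorname{Tr}Q^{-k}$.

For $u\in(0,1)^k$ and $I=\{\nu_1<\dots<\nu_{2j}\}\subset\{1,\dots,k\}$, define symmetric matrices $\Delta$ and $\Xi_I$ by

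$$
y^T\Delta y=\sum_{r=1}^k\frac{(1+u_r^4)(y_r^2+y_{r+1}^2)-4u_r^2y_ry_{r+1}}{2(1-u_r^4)},\qquad
y^T\Xi_Iy=i\sum_{r=1}^{2j}(-1)^ry_{\nu_r}^2,
$$

where $y_{k+1}=y_1$. Put

$$
W_I(u)=\det(\Delta+\kappa\Xi_I)\prod_{r=1}^k(1-u_r^4),\qquad
R_{k,j}(\kappa)=\sum_{|I|=2j}\int_{[0,1]^k}\frac{2^k\,du}{\sqrt{W_I(u)}} .
$$

**Theorem 3.** *For every $k\ge2$, each $W_I$ is positive on $(0,1)^k$, and*

$$
\zeta_Q(k)=2\Big(\frac{\alpha+\beta}{2\sqrt{\alpha\beta(\alpha\beta-1)}}\Big)^{k}\Big(\zeta(k,\tfrac12)+\sum_{0<2j\le k}\Big(\frac{\alpha-\beta}{\alpha+\beta}\Big)^{2j}R_{k,j}(\kappa)\Big).
$$

*Moreover, $R_{k,1}(\kappa)=\frac k2\sum_{n\ge0}\binom{-1/2}{n}J_k(n)\kappa^{2n}$ for $\kappa<1$.*

### 1.2 Previous proofs

Ichinose and Wakayama [IW] proved Theorems 2 and 3 for $k=2,3$. Ochiai [O] reduced the equation for $w_2$ to the hypergeometric equation, and the modularity of $w_2$ was found in [KW07]. The general theorems are due to Kimoto and Wakayama [KW], with earlier accounts of parts of them in [K, KW12].

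Their proof of Theorem 2 imports two identities from [IW], namely (4.36) and (4.37), and eliminates among a three-index family of auxiliary integrals. Theorem 1(a) then uses a lemma of Yang [Y]. Part (b) is obtained from the Mellin transform of $\theta_2^4\theta_4^4$, by a theorem of [KW12]. Part (c) uses Barnes' double zeta function, double Bernoulli polynomials, and the vanishing of modular forms of negative weight. They also remark that (c) follows by comparing Fourier expansions, which they compute using Shibukawa's bilateral zeta function. I know of no other proof of Theorem 1.

Their proof of Theorem 3 uses a trigonometric trace expansion, a determinant evaluation from [IW], an evenness lemma whose proof is referred to [IW], an LDU decomposition, and an inequality for complex principal minors.

There are two recent related works. Nakahama [N] obtained more general special value formulas, which also cover Rabi models, using Lie semigroups acting on Fock and Bergman spaces. Wakayama and Zudilin [WZ] evaluated the determinants $W_I$ by transfer matrices and monomer–dimer combinatorics.

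### 1.3 What is new

Apart from the corrected constant, the statements are those of [KW]. The contribution is the following simplification of their proofs.

1. Theorem 2 follows, for all $k$ at once, from the reduction formula for $\int\sinh^{2n}$ and two integrations by parts.
2. We write $\Phi$ as a tangent series. Its transformation law then follows by exchanging two summation indices. No Mellin transform, double zeta function, or dimension argument is needed.
3. In Theorem 3, the Fourier transform shows directly that the relevant traces are real, and continuity shows that they are positive. This replaces the evenness lemma, the LDU decomposition, and the inequality for minors. No determinant larger than $2\times2$ is evaluated.

Several ideas are borrowed. The substitution $z\mapsto z/(z-1)$ is Ochiai's. The moments $M_k(n)$ below are the Taylor coefficients of the functions $v_k$ of [KW], and versions with additional parameters are studied in [N]. Variation of constants in the modular variable is the idea behind Yang's lemma. Partial fractions are a classical route to Ramanujan-type transformation formulas [BS, Br]. Our proof of (c) follows the remark of [KW] mentioned above. The reduction of $Q$ to Mehler's kernel comes from [IW], and the Fourier symmetry corresponds to the familiar $\mathbb Z_4$-symmetry of the two-photon Rabi model.

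No result from these papers is assumed below. We do not treat the separate results of [KW] on congruences, Mahler measures, Hecke operators, or cohomology.

### 1.4 Classical facts used

**Jacobi's identities** [BB, WW]. Put $\lambda=\theta_2^4/\theta_3^4$ and $F(\lambda)={}_2F_1(\frac12,\frac12;1;\lambda)$. For small $q$,

$$
1-\lambda=\frac{\theta_4^4}{\theta_3^4},\qquad F(\lambda)=\theta_3^2,\qquad q\frac{d\lambda}{dq}=\lambda(1-\lambda)\theta_3^4, \tag{2}
$$

$$
\theta_2^4\theta_4^4=16\sum_{d\ge1}\frac{(-1)^{d-1}d^3q^d}{1-q^{2d}} . \tag{3}
$$

Identity (3) is the quadratic Taylor coefficient of Jacobi's Fourier series for $\operatorname{sn}^2$, with $q$ replaced by $-q$. The proof in [KW] uses these same identities.

**Lipschitz's formula** [KR]. For $\operatorname{Re}s>1$ and $\operatorname{Im}w>0$,

$$
\sum_{n\in\mathbb Z}(w+n)^{-s}=\frac{(2\pi)^se^{-\pi is/2}}{\Gamma(s)}\sum_{d\ge1}d^{s-1}e^{2\pi idw}. \tag{4}
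$$

**Mehler's formula**, needed only for Theorem 3. The operator $H$ is essentially self-adjoint on Schwartz functions, with simple eigenvalues $n+\frac12$ for $n\ge0$. With $u=e^{-t/2}$, the kernel of $e^{-tH}$ is

$$
\frac{u}{\sqrt{\pi(1-u^4)}}\exp\Big(-\frac{(1+u^4)(y^2+y'^2)-4u^2yy'}{2(1-u^4)}\Big). \tag{5}
$$

We also use the partial fraction expansions of $\tan$ and $\cot$, standard values of $\zeta$ and $\zeta'$, and basic properties of Hilbert–Schmidt operators. These are stated where they are needed.

## 2. Proof of Theorem 2

**Step 1: pass to moments.** In the $r$-th term of (1), put $u_j=e^{-t_j/2}$, $x=t_1+\dots+t_r$ and $y=t_{r+1}+\dots+t_k$. Integrating out the other variables gives the weight

$$
\frac{x^{r-1}y^{k-r-1}}{(r-1)!\,(k-r-1)!}.
$$

These weights sum to $(x+y)^{k-2}/(k-2)!$. Now put $x=a+b$ and $y=a-b$, so that $\sinh x\sinh y=\sinh^2a-\sinh^2b$. With $p_k(a)=(2a)^{k-2}/(k-2)!$, we obtain

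$$
J_k(n)=\int_0^\infty\!\!\int_{-a}^a\Big(1-\frac{\sinh^2b}{\sinh^2a}\Big)^n\,\frac{p_k(a)}{\sinh a}\,db\,da .
$$

Expanding $1/\sinh a=2\sum_{m\text{ odd}}e^{-ma}$ gives $J_k(0)=(k-1)\zeta(k,\frac12)$. In particular,

$$
J_2(0)=\pi^2/2,\qquad J_4(0)=\pi^4/2. \tag{6}
$$

Write $S=\sinh a$ and $C=\cosh a$. Define

$$
I_n(a)=\int_{-a}^a\sinh^{2n}b\,db,\qquad \phi_n=\frac{I_n}{S^{2n+1}},\qquad M_k(n)=\int_0^\infty p_k\phi_n\,da\quad(k\ge2).
$$

Set $M_0(n)=0$ and $M_1(n)=\int_0^1r^{2n}dr=1/(2n+1)$, and put $v_k(\lambda)=\sum_nM_k(n)\lambda^n$.

For each $k\ge0$, the numbers $J_k(n)$ and $M_k(n)$ are the integrals of $(1-\xi)^n$ and $\xi^n$ against the same finite measure on $[0,1]$. Summing geometric series therefore gives, near $z=0$,

$$
w_k(z)=(1-\lambda)v_k(\lambda),\qquad \lambda=\frac z{z-1}. \tag{7}
$$

**Step 2: a two-term recurrence.** Integrating $(S^{2n+1}C)'=(2n+1)S^{2n}+(2n+2)S^{2n+2}$ gives the reduction formula

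$$
2S^{2n+1}C=(2n+1)I_n+(2n+2)I_{n+1}.
$$

Since $I_n'=2S^{2n}$, direct differentiation gives

$$
\phi_n'=\frac2S-\frac{(2n+1)C\,I_n}{S^{2n+2}},\qquad
\phi_n''=(2n+1)^2\phi_n+(2n+2)\,\frac{(2n+1)I_n-2S^{2n+1}C}{S^{2n+3}} .
$$

By the reduction formula,

$$
\phi_n''=(2n+1)^2\phi_n-(2n+2)^2\phi_{n+1}. \tag{8}
$$

The function $\phi_n$ is even and analytic at $0$, with $\phi_n(0)=2/(2n+1)$. Also $0<\phi_n\le2a/S$, so both $\phi_n$ and $\phi_n'$ decay exponentially. Two integrations by parts give

$$
\int_0^\infty p_k\phi_n''\,da=p_k'(0)\phi_n(0)+\int_0^\infty p_k''\phi_n\,da=4M_{k-2}(n).
$$

To check the last equality, note that the middle expression is $0$ for $k=2$ and $4/(2n+1)$ for $k=3$. For $k\ge4$ we have $p_k'(0)=0$ and $p_k''=4p_{k-2}$.

Hence (8) yields

$$
(n+1)^2M_k(n+1)-(n+\tfrac12)^2M_k(n)=-M_{k-2}(n). \tag{9}
$$

In terms of generating functions, this says

$$
Dv_k=-v_{k-2},\qquad D=\frac d{d\lambda}\,\lambda(1-\lambda)\frac d{d\lambda}-\frac14 . \tag{10}
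$$

**Step 3: return to $z$.** We have $v_k=(1-z)w_k$, $\frac d{d\lambda}=-(1-z)^2\frac d{dz}$ and $\lambda(1-\lambda)\frac d{d\lambda}=z\frac d{dz}$. So (10) becomes

$$
(1-z)\Big(z\big((1-z)w_k\big)'\Big)'+\tfrac14w_k=w_{k-2}.
$$

This expands to the stated differential equation. Its coefficient of $z^{n-1}$ is the stated recurrence. ∎

## 3. Proof of Theorem 1

**Part (a).** Let $\delta=q\frac d{dq}=\frac1{\pi i}\frac d{d\tau}$. Expanding the definition of $\Phi$ and comparing with (3), we find

$$
\Phi=128\sum_{m\text{ odd}}\sum_{d\ge1}\frac{(-1)^{d-1}}{m^3}q^{md},\qquad \delta^3\Phi=8\,\theta_2^4\theta_4^4 . \tag{11}
$$

This proves the formula for $\Phi'''$.

By (2), the point $z=-\theta_2^4/\theta_4^4$ corresponds in (7) to $\lambda=\theta_2^4/\theta_3^4$. By (6) and (9), $v_2=\frac{\pi^2}2F$. The formula for $w_2$ now follows from (2) and (7).

Put $h=w_4/w_2=v_4/v_2$. By (10), $DF=0$ and $D(Fh)=-F$. Therefore

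$$
\frac d{d\lambda}\Big(\lambda(1-\lambda)F^2\frac{dh}{d\lambda}\Big)=F\,D(Fh)-Fh\,DF=-F^2 .
$$

By (2), $\delta=\lambda(1-\lambda)F^2\frac d{d\lambda}$. Hence

$$
\delta^2h=-\lambda(1-\lambda)F^4=-\theta_2^4\theta_4^4=-\tfrac18\delta^3\Phi .
$$

Thus $h+\frac18\delta\Phi$ is a power series in $q$ annihilated by $\delta^2$, so it is constant. By (6), the constant is $\pi^2$. This proves (a).

**Part (b).** Periodicity is clear. We use

$$
\frac{2q^m}{1+q^m}=1+i\tan\frac{\pi m\tau}2,\qquad
\tan\frac{\pi x}2=\frac{4x}\pi\sum_{n\text{ odd}}\frac1{n^2-x^2},\qquad
\sum_{m\text{ odd}}\frac1{m^3}=\frac78\zeta(3).
$$

They give

$$
\Phi(\tau)=56\zeta(3)+\frac{256\,i}\pi\,T(\tau),\qquad
T(\tau)=\sum_{m,n\text{ odd}}\frac{\tau}{m^2(n^2-m^2\tau^2)} .
$$

The double series converges absolutely, since $|n\pm m\tau|\ge c_\tau(m+n)$ for some $c_\tau>0$. Exchanging $m$ and $n$ in the series for $T(-1/\tau)$, we get

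$$
\tau^2T(-1/\tau)-T(\tau)
=\sum_{m,n\text{ odd}}\frac{\tau}{n^2-m^2\tau^2}\Big(\frac{\tau^2}{n^2}-\frac1{m^2}\Big)
=-\tau\sum_{m,n\text{ odd}}\frac1{m^2n^2}=-\frac{\pi^4}{64}\tau .
$$

This is the stated transformation law. Polynomials of degree at most $2$ are stable under the weight $-2$ action, so every element of $\mathfrak G(2)$ has such a polynomial as its period function.

**Part (c).** Pair $(m,n)$ with $(-m,-n)$ and apply (4). This gives

$$
G(s,\tau)=(1+e^{\pi is})\Big(\zeta(s)+\frac{(2\pi)^se^{-\pi is/2}}{\Gamma(s)}\sum_{m,d\ge1}m^{s-1}q^{2md}\Big),
$$

which provides the continuation in $s$.

Let $l\ge1$ and $c_l=(-1)^l(2l)!/(2\pi)^{2l}$. At $s=-2l$, both $\zeta$ and $1/\Gamma$ vanish. Their derivatives there are $\frac12c_l\zeta(2l+1)$ and $(2l)!$ respectively. Thus $G(-2l,\tau)=0$ and

$$
\mathrm{dG}_{-2l}(\tau)=c_l\Big(\zeta(2l+1)+2\sum_{m,d\ge1}\frac{q^{2md}}{m^{2l+1}}\Big). \tag{12}
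$$

Inclusion–exclusion on the parities of $m$ and $n$ gives

$$
G^{1,1}(s,\tau)=(1+2^{-s})G(s,\tau)-2^{-s}G(s,\tau/2)-G(s,2\tau).
$$

Differentiating at $s=-2l$, where $G$ vanishes, we obtain

$$
\mathrm{dG}^{1,1}_{-2l}(\tau)=(1+4^l)\,\mathrm{dG}_{-2l}(\tau)-4^l\,\mathrm{dG}_{-2l}(\tau/2)-\mathrm{dG}_{-2l}(2\tau). \tag{13}
$$

Let $L=\sum_{m,d\ge1}m^{-3}q^{md}$, and let $V$ be the substitution $q\mapsto q^2$. For $l=1$, equations (12) and (13) give

$$
\pi^2\big(7\,\mathrm{dG}_{-2}+2\,\mathrm{dG}^{1,1}_{-2}\big)=-\tfrac72\zeta(3)+(8-17V+2V^2)L .
$$

In the series $L$, restricting to odd $m$ applies $1-V/8$, and inserting $(-1)^{d-1}$ applies $1-2V$. So by (11),

$$
\Phi=128(1-V/8)(1-2V)L=16(8-17V+2V^2)L .
$$

Comparing the last two displays proves the first assertion of (c). The second follows from (a). ∎

**Remark 1 (the constant).** One coefficient suffices to check the correction. Theorem 2 and (6) give

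$$
w_4/w_2=\pi^2+z+O(z^2)=\pi^2-16q+O(q^2).
$$

The coefficient of $q$ in $7\,\mathrm{dG}_{-2}+2\,\mathrm{dG}^{1,1}_{-2}$ is $8/\pi^2$. So the constant $c$ in front of $d/d\tau$ must satisfy $8\pi i\,c=-16$, that is, $c=2i/\pi$. The discrepancy arises in [KW, §6.3], where the derivative of $e^{2\pi is}-1$ at $s=-2k$ is taken to be $-4k\pi i$ instead of $2\pi i$.

**Remark 2 (all negative even weights).** The argument for (b) also recovers the result of [KW] that $\mathrm{dG}_{-2l}$ and $\mathrm{dG}^{1,1}_{-2l}$ have rational period functions of weight $-2l$, for $SL_2(\mathbb Z)$ and $\mathfrak G(2)$ respectively. By (12) and $\pi\cot\pi x=1/x-2x\sum_{n\ge1}(n^2-x^2)^{-1}$,

$$
\mathrm{dG}_{-2l}(\tau)=ic_l\sum_{m\ge1}\frac{\cot\pi m\tau}{m^{2l+1}}
=\frac{ic_l}\pi\Big(\frac{\zeta(2l+2)}\tau-2T_l(\tau)\Big),
\qquad T_l(\tau)=\sum_{m,n\ge1}\frac\tau{m^{2l}(n^2-m^2\tau^2)} .
$$

Exchanging $m$ and $n$ and summing a finite geometric series gives

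$$
\tau^{2l}T_l(-1/\tau)-T_l(\tau)=-\sum_{j=1}^l\zeta(2j)\zeta(2l+2-2j)\,\tau^{2j-1}.
$$

This proves the claim for $\mathrm{dG}_{-2l}$. It follows that the map $g(\tau)\mapsto\tau^{2l}g(-1/\tau)$, modulo rational functions, fixes the first term on the right of (13) and exchanges the other two. This proves the claim for $\mathrm{dG}^{1,1}_{-2l}$.

## 4. Proof of Theorem 3

**Step 1: two scalar oscillators.** Use the orthonormal basis $(1,\mp i)^T/\sqrt2$ of $\mathbb C^2$. In this basis,

$$
B=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
A^{-1}=\frac{\alpha+\beta}{2\alpha\beta}\begin{pmatrix}1&\rho\\\rho&1\end{pmatrix},\qquad \rho=\frac{\beta-\alpha}{\alpha+\beta}.
$$

Put $\omega=(1+\kappa^2)^{-1/2}$. Since $A^{-1/2}BA^{-1/2}=(\alpha\beta)^{-1/2}B=\omega\kappa B$, we have

$$
Q=\omega\,A^{1/2}\operatorname{diag}(H_+,H_-)\,A^{1/2},\qquad H_\pm=\omega^{-1}H\pm i\kappa E .
$$

In the variable $y=\sqrt\omega\,x$, completing the square gives

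$$
H_\pm=-\tfrac12(\partial_y\mp i\kappa y)^2+\tfrac12y^2
=e^{\pm i\kappa y^2/2}\;\tfrac12(-\partial_y^2+y^2)\;e^{\mp i\kappa y^2/2}. \tag{14}
$$

So $H_\pm$ are conjugate to $H$ by unitary maps preserving Schwartz space. In particular, $Q$ is positive and self-adjoint, and $Q^{-1}$ is Hilbert–Schmidt.

Using cyclicity of the trace and multiplying out the $2\times2$ matrices, we obtain

$$
\zeta_Q(k)=\Big(\frac{\alpha+\beta}{2\sqrt{\alpha\beta(\alpha\beta-1)}}\Big)^k\sum_{\sigma\in\{\pm1\}^k}\rho^{|I(\sigma)|}\operatorname{Tr}\big(H_{\sigma_1}^{-1}\cdots H_{\sigma_k}^{-1}\big). \tag{15}
$$

Here $I(\sigma)=\{r:\sigma_r\ne\sigma_{r-1}\}$, with $\sigma_0=\sigma_k$. This set has even size, and each subset of even size comes from exactly one pair $\pm\sigma$. The two constant sequences each contribute $\operatorname{Tr}H^{-k}=\zeta(k,\frac12)$ to the sum.

For $k\ge2$ Hilbert–Schmidt operators, the trace of their product is the cyclic integral of their kernels. Its absolute value is at most the product of their Hilbert–Schmidt norms. Since $\|e^{-tH_\pm}\|_{\rm HS}=(2\sinh t)^{-1/2}$ is integrable on $(0,\infty)$, we have the absolutely convergent formula

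$$
\operatorname{Tr}\big(H_{\sigma_1}^{-1}\cdots H_{\sigma_k}^{-1}\big)=\int_{(0,\infty)^k}Z_\sigma(t)\,dt,\qquad
Z_\sigma(t)=\operatorname{Tr}\big(e^{-t_1H_{\sigma_1}}\cdots e^{-t_kH_{\sigma_k}}\big). \tag{16}
$$

**Step 2: the traces are real.** The Fourier transform in $x$ commutes with $H$ and anticommutes with $E$. It therefore exchanges $H_+$ and $H_-$. Complex conjugation exchanges them too. The first map is unitary and the second is antiunitary, so

$$
Z_\sigma=Z_{-\sigma}=\overline{Z_\sigma}. \tag{17}
$$

**Step 3: evaluate the traces.** Let $I=I(\sigma)=\{\nu_1<\dots<\nu_{2j}\}$ be nonempty. By (17), we may assume $\sigma_{\nu_1}=1$. In the cyclic integral of kernels, the phase factors from (14) multiply to

$$
\prod_{r=1}^ke^{i\kappa\sigma_r(y_r^2-y_{r+1}^2)/2}
=\exp\Big(i\kappa\sum_{r=1}^k\frac{\sigma_r-\sigma_{r-1}}2\,y_r^2\Big)=e^{-\kappa\,y^T\Xi_Iy}.
$$

With $u_r=e^{-t_r/2}$, Mehler's formula (5) gives

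$$
Z_\sigma=\prod_{r=1}^k\frac{u_r}{\sqrt{\pi(1-u_r^4)}}\;\int_{\mathbb R^k}e^{-y^T(\Delta+\kappa\Xi_I)y}\,dy . \tag{18}
$$

The matrix $\Delta$ is positive definite, because $1+u_r^4>2u_r^2$. For any symmetric matrix $N$ with positive definite real part,

$$
\Big(\int_{\mathbb R^k}e^{-y^TNy}\,dy\Big)^2\det N=\pi^k .
$$

Indeed, a real linear change of variables diagonalizes $\operatorname{Re}N$ and $\operatorname{Im}N$ simultaneously, which reduces this to the one-dimensional Gaussian integral. Hence

$$
Z_\sigma^2\,W_I=(u_1\cdots u_k)^2 .
$$

Fix $u$ and let $\kappa$ vary in $[0,\infty)$. The last identity shows that $Z_\sigma$ never vanishes. By (17) it is real. By (18) it is continuous in $\kappa$ and positive at $\kappa=0$. So it is always positive, and

$$
W_I>0,\qquad Z_\sigma=\frac{u_1\cdots u_k}{\sqrt{W_I}}. \tag{19}
$$

Substitute (19) into (16), use $|dt_r|=2\,du_r/u_r$, and insert the result into (15). This proves the formula for $\zeta_Q(k)$.

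**Step 4: the term $R_{k,1}$.** Let $I=\{\nu_1<\nu_2\}$. Put $U_1=u_{\nu_1}\cdots u_{\nu_2-1}$, and let $U_2$ be the product of the remaining $u_r$. By cyclicity and the semigroup law, $Z_\sigma$ equals the trace for $k=2$ with variables $U_1,U_2$. By (19), the same reduction holds for $W_I$.

For $k=2$, the diagonal entries of $\Delta$ are equal, so $\det(\Delta+\kappa\Xi_{\{1,2\}})=\det\Delta+\kappa^2$. At $\kappa=0$ the trace is $\sum_{n\ge0}(U_1U_2)^{2n+1}=U_1U_2/(1-U_1^2U_2^2)$. Therefore

$$
W_I=(1-U_1^2U_2^2)^2+\kappa^2(1-U_1^4)(1-U_2^4).
$$

The integral of $2^k/\sqrt{W_I}$ depends only on $r=\nu_2-\nu_1$; call it $K_r$. Since $K_r=K_{k-r}$,

$$
R_{k,1}=\sum_{r=1}^{k-1}(k-r)K_r=\frac k2\sum_{r=1}^{k-1}K_r .
$$

Finally, $(1-U_1^4)(1-U_2^4)\le(1-U_1^2U_2^2)^2$. For $\kappa<1$ we may therefore expand $W_I^{-1/2}$ by the binomial series and integrate term by term. By (1), this gives the stated expansion of $R_{k,1}$. ∎
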